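# An Irreducible Flavor Signal of the Long-Lived Light Scalar in Left-Right Seesaw Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The scalar $H_3$ that breaks $B-L$ in the minimal left-right seesaw model can be light and long-lived, with a dominant diphoton decay. It has been thought to escape quark flavor constraints when its mixing angles $\theta_{1,2}$ with the other neutral scalars are small. We show that it does not. Loops of the heavy Higgs doublet generate flavor-changing couplings of order $1/v_R$, which we obtain in closed form. The decay rates therefore scale as $v_R^{-2}$, rather than as the $v_R^{-6}$ reported for $W_R$ loops.

The couplings obey a sum rule that bounds the combined $B\to K^{(*)}H_3$ rate from below, independently of $\theta_2$, the gauge coupling $g_R$ and the bidoublet VEV ratio $\xi$. The bound vanishes only at $\theta_1\simeq0.6\,v_{\rm EW}/v_R$, where the diphoton mode of a GeV-scale scalar is subdominant. At $v_R=5$ TeV, such a scalar with a dominant diphoton decay appears in $B$ decays with a branching ratio of at least about $10^{-4}$.

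For equal left- and right-handed quark mixing and $\xi=m_b/m_t$, NA62 data require $v_R\gtrsim2\times10^7$ GeV in their mass windows when $|\theta_1|\le10^{-4}$. Below 110 MeV, $v_R\gtrsim10^6$ GeV holds however the two angles are tuned.

## 1 Introduction

If neutrino masses come from the seesaw mechanism [1] with gauged $B-L$, some scalar field must break that symmetry. In the minimal left-right (LR) model [2], its physical remnant is the neutral scalar $H_3$. Dev, Mohapatra and Zhang [3] observed that $H_3$ may have a mass of a GeV or less. They derived flavor limits on its mixing with the Standard Model (SM) Higgs boson, $\theta_1$, and with the heavy bidoublet scalar, $\theta_2$. These limits led to $\theta_{1,2}\lesssim10^{-4}$, a dominant $H_3\to\gamma\gamma$ decay, and displaced photon signals that probe $W_R$ masses up to about 6 TeV at the LHC. In that analysis, every quark flavor constraint disappears as $\theta_{1,2}\to0$.

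Later work treated rare kaon decays through mixing [4] and $H_3$ as dark matter [5]. The closest study is that of Qiang, Wu and Zhang [6], who considered one-loop couplings at zero mixing:

- Their supernova limits for sub-GeV masses reach $v_R\simeq2\times10^9$ GeV.
- Their limits from $\mu$ and $\tau$ decays reach $5\times10^8$ and $5\times10^5$ GeV, but vanish for degenerate or unmixed right-handed neutrinos (RHNs).
- Laboratory limits on the photon coupling stay below 10 TeV.
- They find that flavor-changing quark decays induced by $W_R$ scale as $v_R^{-6}$ and give only weak limits.

Here we compute the complete flavor-changing coupling of $H_3$ to down-type quarks at one loop and at order $1/v_R$. The heavy doublet does not decouple from this coupling, because its mass is proportional to $v_R$. Its Yukawa couplings are fixed by the quark masses and mixings, so the effect is calculable. Our main result is that the tree-level term proportional to $\theta_2$ cannot cancel it.

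The method is the Higgs low-energy theorem [7], which is also familiar from dilaton physics [8]. Charged Higgs loops have been studied as a source of $b\to s$ transitions with singlet scalars in two-doublet models [9], where the relevant scalar coupling is a free parameter. To our knowledge, the LR coupling, the sum rule and the resulting limits are new.

Section 2 fixes the notation and Section 3 derives the couplings. Section 4 applies them to meson decays and beam dumps. Sections 5 and 6 discuss collider searches and the $U(1)_{B-L}$ model, and Section 7 concludes. Loop integrals, decay widths and running effects are in the appendices.

## 2 Minimal left-right seesaw model

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The scalars are a bidoublet $\Phi$ and a triplet $\Delta_R$, with the general potential of Ref. [3]. In terms of two $SU(2)_L$ doublets, $\Phi=(\tilde\phi_1,\phi_2)$ and $\tilde\Phi=(\tilde\phi_2,\phi_1)$. The quark Yukawa couplings are

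$$
-\mathcal L_Y=\bar Q_L\,(h\,\Phi+\tilde h\,\tilde\Phi)\,Q_R+{\rm H.c.}\tag{1}
$$

The vacuum expectation values (VEVs) are $\langle\Delta_R^0\rangle=v_R$ and $\langle\phi^0_{1,2}\rangle=v_{\rm EW}(\cos\beta,\sin\beta)$, with $v_{\rm EW}=174$ GeV and $\xi=\tan\beta$. A relative phase of the VEVs can be absorbed into $h$ and $\tilde h$.

The light and heavy doublets are $H=c_\beta\phi_1+s_\beta\phi_2$ and $H'=-s_\beta\phi_1+c_\beta\phi_2$. The Yukawa matrices of $H$ are $Y_u=c_\beta h+s_\beta\tilde h$ and $Y_d=s_\beta h+c_\beta\tilde h$. Those of $H'$ then follow from Eq. (1):

$$
Y_u'=\frac{Y_d-s_{2\beta}Y_u}{c_{2\beta}},\qquad Y_d'=\frac{Y_u-s_{2\beta}Y_d}{c_{2\beta}}.\tag{2}
$$

We take $Y_d$ diagonal, so that $Y_u=V_L^\dagger\,{\rm diag}(y_u,y_c,y_t)\,V_R$.

A discrete LR symmetry gives $V_R\simeq K_uV_LK_d$ for parity and $V_R=K_uV_L^*K_d$ for charge conjugation, where $K_{u,d}$ are diagonal phase matrices [10]. Our $B$ decay sum rule holds in both cases, for arbitrary phases. For kaons we set $V_R=V_L$, as in Ref. [3].

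## 3 Couplings and decays of the light scalar

### 3.1 Parameters for a light scalar

Treat $\sigma=v_R+H_3/\sqrt2$ as a background field. The mass matrix of $(\phi_1,\phi_2)$ is

$$
\mathcal M^2(\sigma)=(\alpha_1\sigma^2-\mu_1^2)\,\mathbb 1+\begin{pmatrix}0&2(\alpha_2e^{i\delta_2}\sigma^2-\mu_2^2)\\ 2(\alpha_2e^{-i\delta_2}\sigma^2-\mu_2^2)&\alpha_3\sigma^2\end{pmatrix}.\tag{3}
$$

A change of $\sigma$ shifts the electroweak VEV, $d\ln v_{\rm EW}=x_1\,d\ln\sigma$. It also rotates the light doublet toward the heavy one by $x_2\,d\ln\sigma$. These two responses are the mixing angles:

$$
\theta_{1,2}=x_{1,2}\,\frac{v_{\rm EW}}{v_R}.\tag{4}
$$

For $\xi\to0$ they agree with the angles of Ref. [3], up to sign conventions. We treat $x_1$ and $x_2$ as free renormalized parameters and allow $x_2$ to be complex.

Let $M$ be the mass of $H'$. Neglecting the light eigenvalue, the difference of the diagonal entries of Eq. (3) gives $M^2c_{2\beta}=\alpha_3\sigma^2$. Hence

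$$
\frac{d\ln M}{d\ln\sigma}=1+\tan2\beta\;{\rm Re}\,x_2 .\tag{5}
$$

The coupling of $H_3$ to the heavy doublet thus stays at full strength when the mixing angles vanish.

We assume perturbative couplings and work at leading order in $v_{\rm EW}^2/v_R^2$ and $v_{\rm EW}^2/M^2$. We drop one-loop terms proportional to $x_2$. They are of two-loop size when the tree and loop amplitudes are comparable, and a small correction to the tree amplitude when it dominates.

### 3.2 Radiative corrections

We integrate out all fields with masses of order $v_R$, at constant $\sigma$ and with electroweak symmetry unbroken. The result is the SM with $\sigma$-dependent parameters. The $H_3$ coupling to down-type quarks is then determined by $dY_d/d\ln\sigma$.

To find its flavor structure, count the Yukawa vertices on the open quark line in the $\bar Q_LHd_R$ amplitude, including external leg corrections. Each vertex flips chirality, so at one loop there are either one or three.

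*One Yukawa vertex.* The quarks are massless, gauge vertices are flavor blind in the gauge basis, and $\Delta_R$ does not couple to quarks. Every such diagram is therefore a linear combination of $h$ and $\tilde h$, or equivalently of $Y_d$ and $Y_d'$. The first is flavor diagonal, and the second only renormalizes $x_2$. This class contains all loops of $W_R$, $Z_R$, their Goldstone bosons and the triplet scalars.

*Three Yukawa vertices.* One vertex is attached to the external $H$, and the other two are joined by a doublet propagator. Exchange of $H$ belongs to the low-energy theory. Exchange of $H'$ gives two self-energies and one vertex correction, evaluated in Appendix A. With $\ell=\ln(\mu^2/M^2)$,

$$
\begin{aligned}
Z_Q&=1+\frac{\ell+\frac12}{32\pi^2}\,(Y_u'Y_u'^\dagger+Y_d'Y_d'^\dagger),\qquad
Z_d=1+\frac{\ell+\frac12}{16\pi^2}\,Y_d'^\dagger Y_d',\\
\Gamma_d&=Y_d+\frac{\ell+1}{16\pi^2}\,Y_u'Y_u^\dagger Y_d' .
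\end{aligned}\tag{6}
$$

The canonically normalized Yukawa matrix is $Z_Q^{-1/2}\Gamma_dZ_d^{-1/2}$. Equation (5) gives $d\ell/d\ln\sigma=-2$ at this order, so

$$
\frac{dY_d}{d\ln\sigma}=x_2Y_d'+\gamma_d\,Y_d+\frac{D}{16\pi^2},\tag{7}
$$

$$
D=\tfrac12(Y_u'Y_u'^\dagger+Y_d'Y_d'^\dagger)Y_d+Y_dY_d'^\dagger Y_d'-2Y_u'Y_u^\dagger Y_d' ,\tag{8}
$$

where $\gamma_d$ is a flavor-universal number of one-loop size.

A constant background cannot detect an operator $\partial_\mu H_3\,\bar q\gamma^\mu Kq$, so we check it separately. By the same counting, a flavor-dependent $K$ could only come from a quark self-energy with $H_3$ attached to the $H'$ line. For quark momenta $p$ and $p'$, its integrand is

$$
\frac{\gamma\cdot k}{k^2\,[(k-p)^2-M^2]\,[(k-p')^2-M^2]} .
$$

This is symmetric in $p$ and $p'$. At first order in the momenta it gives $\gamma\cdot(p+p')$, which is the kinetic term already counted in Eq. (6). There is no $\gamma\cdot(p-p')$ term, so Eq. (7) is complete.

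Inserting Eq. (2) into Eq. (8) gives

$$
\begin{aligned}
c_{2\beta}^2\,D={}&\tfrac12(1-3s_{2\beta}^2)\,Y_uY_u^\dagger Y_d-Y_dY_u^\dagger Y_u+2s_{2\beta}\,Y_uY_u^\dagger Y_u\\
&-s_{2\beta}\,(Y_uY_d^\dagger Y_d+Y_dY_d^\dagger Y_u)+\tfrac12(1+3s_{2\beta}^2)\,Y_dY_d^\dagger Y_d .
\end{aligned}\tag{9}
$$

No gauge coupling, quartic coupling or heavy mass appears here.

The counting also accounts for the scaling quoted in Ref. [6]. A $W_R$ penguin needs quark mass insertions to overcome the GIM cancellation, which costs $m_t^2/m_{W_R}^2$ in the amplitude. The heavy doublet pays no such price.

### 3.3 Flavor-changing couplings of $H_3$

Below the electroweak scale we write

$$
\mathcal L=-\frac{H_3}{\sqrt2\,v_R}\,\bar d_{Li}\,C_{ij}\,d_{Rj}+{\rm H.c.}\tag{10}
$$

Define the loop factors

$$
a_M=\frac{y_t^2(M)}{16\pi^2},\qquad a_t=\frac{y_t^2(m_t)}{16\pi^2},\qquad \rho=\frac{a_M}{a_t}.
$$

The matrix $C$ is $v_{\rm EW}$ times Eq. (7), plus the known $W$–top penguin induced by Higgs mixing [11]. In our normalization the latter is $-\frac32a_tx_1V^*_{L,ti}V_{L,tj}m_j$. For $i\ne j$ we obtain

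$$
\boxed{\,C_{ij}=\sum_{k=u,c,t}t_k\,V^*_{L,ki}V_{R,kj}+c_L\,V^*_{L,ti}V_{L,tj}\,m_j+c_R\,m_i\,V^*_{R,ti}V_{R,tj}\,}\tag{11}
$$

with

$$
t_k=\frac{x_2m_k}{c_{2\beta}}+\frac{2s_{2\beta}a_Mm_t}{c_{2\beta}^2}\,\delta_{kt},\qquad
c_L=\frac{1-3s_{2\beta}^2}{2c_{2\beta}^2}\,a_M-\frac32a_tx_1,\qquad
c_R=-\frac{a_M}{c_{2\beta}^2}.\tag{12}
$$

We have neglected $y_{u,c}^2$ against $y_t^2$ in the loops. The first term in the second line of Eq. (9) equals $-s_{2\beta}(y_i^2+y_j^2)(Y_u)_{ij}$, so for each pair $(i,j)$ it only shifts $x_2$. The last term is diagonal.

All dependence on $\beta$ cancels in the difference

$$
c_L-c_R=\tfrac32\,a_t\,(\rho-x_1).\tag{13}
$$

There are two checks on this result.

1. Add the SM term $\frac32(Y_dY_d^\dagger-Y_uY_u^\dagger)Y_d$ to Eq. (8). The sum reproduces the flavor-dependent cubic terms of the two-doublet Yukawa beta function [12], as independence of the matching scale requires.
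2. At $x_1=1$ and $x_2=0$, all masses scale together with $\sigma$. For Hermitian Yukawa matrices, and ignoring running ($\rho=1$), the coupling must then inherit the parity symmetry of the full theory. This requires $c_L=c_R$, in agreement with Eq. (13). It confirms the sign and size of the new terms relative to the known penguin.

Numerically, $y_t(m_t)=0.94$, and $y_t\simeq0.71,\ 0.66,\ 0.59$ at $M=10^5,\ 10^6,\ 10^8$ GeV [13]. These values give $\rho\simeq0.57,\ 0.49,\ 0.39$. Our limits take $M$ of order $v_R$ and depend on it only logarithmically. Appendix C estimates the neglected running effects at 10–20% in the amplitudes.

### 3.4 Decay lifetime and branching ratios

The relevant widths are [3]

$$
\Gamma_{\gamma\gamma}=\frac{\alpha^2m_{H_3}^3}{512\pi^3v_R^2}\left|-\frac{16}3+x_1F\right|^2,\qquad
\Gamma_{\ell\ell}=\frac{x_1^2\,m_\ell^2\,m_{H_3}\beta_\ell^3}{16\pi v_R^2}.\tag{14}
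$$

Here $F$ is the SM Higgs diphoton loop amplitude and $\beta_\ell$ is the lepton velocity. In $\Gamma_{\ell\ell}$, $x_1$ is understood up to an additive one-loop shift. We omit $x_2$, which affects these widths only when the flavor-changing rates far exceed the lower bounds derived below.

When $x_1$ is small and the diphoton mode saturates the width,

$$
c\tau=5.2\ {\rm cm}\,\left(\frac{v_R}{5\ {\rm TeV}}\right)^2\left(\frac{\rm GeV}{m_{H_3}}\right)^3.\tag{15}
$$

Diphoton dominance itself limits $x_1$. The fermion loop function obeys $|A_{1/2}|<2.5$, so at parton level $|F|<|-7+\frac{16}9|+\frac{20}3\times2.5<22$. The condition $\Gamma_{\gamma\gamma}\ge\Gamma_{\mu\mu}$ then implies

$$
|x_1|\le\frac{16\,w}{3\,(1-22w)},\qquad w=\frac{\alpha\,m_{H_3}}{4\sqrt2\,\pi\,m_\mu\beta_\mu^{3/2}} .\tag{16}
$$

This gives $|x_1|<0.03$ for masses of 0.3–1 GeV, and $|x_1|<0.13$ up to 4 GeV. Both values are well below $\rho$. Including hadronic decays would tighten them.

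## 4 Laboratory constraints

For a transition $d_j\to d_iH_3$, define the effective angles

$$
\Theta_{S,P}=-\frac{2v_{\rm EW}}{3v_R}\;\frac{C_{ij}\pm C_{ji}^*}{a_t\,m_j\,V^*_{L,ti}V_{L,tj}} .\tag{17}
$$

We neglect $m_i/m_j$, so both angles would equal $\theta_1$ for a scalar coupled only through Higgs mixing. The branching ratios are

$$
\begin{aligned}
{\rm BR}(K^+\to\pi^+H_3)&=b_\pi\,|\Theta_S^{ds}|^2,\\
{\rm BR}(B^+\to K^+H_3)&=b_K\,|\Theta_S^{sb}|^2,\\
{\rm BR}(B^0\to K^{*0}H_3)&=b_{K^*}\,|\Theta_P^{sb}|^2,
\end{aligned}\tag{18}
$$

with coefficients given in Appendix B.

### 4.1 $K$ meson decay

Set $V_R=V_L$ and $\lambda_k=V_{kd}^*V_{ks}$. Equations (11) and (17) give

$$
\Theta_S^{ds}=\theta_1+\rho\,k(\xi)\frac{v_{\rm EW}}{v_R}-\frac{4\,{\rm Re}\,\theta_2}{3a_tc_{2\beta}}\;\frac{m_c\lambda_c+m_t\lambda_t}{m_s\lambda_t},\tag{19}
$$

$$
k(\xi)=\frac{1+3s_{2\beta}^2-8s_{2\beta}\,m_t/m_s}{3c_{2\beta}^2}.\tag{20}
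$$

We have $k(0)=1/3$. For the value $\xi=m_b/m_t$ adopted in Ref. [3], $k\simeq(1-16m_b/m_s)/3\simeq-270$.

The first two terms of Eq. (19) are real. The third has a fixed phase $\chi$, because the tree amplitude has a large charm component while the loop is dominated by the top. Varying $\theta_2$ therefore moves $\Theta_S^{ds}$ along a line that makes an angle $\chi$ with the real axis. The distance of this line from the origin gives, for every $\theta_2$,

$$
|\Theta_S^{ds}|\ge|\sin\chi|\,\left|\theta_1+\rho\,k\,\frac{v_{\rm EW}}{v_R}\right|,\qquad
|\sin\chi|=\frac{m_c\,|{\rm Im}\,\lambda_c^*\lambda_t|}{|\lambda_t|\,|m_c\lambda_c+m_t\lambda_t|}\simeq0.28 .\tag{21}
$$

We used $|\lambda_c|=0.219$, $|\lambda_t|=3.5\times10^{-4}$, a relative phase of $23.5^\circ$, and $m_t/m_c=290$ at a common scale. Charm loops and scalar bremsstrahlung change the $\theta_1$ term by at most about 10% [14].

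For an escaping particle $X$, NA62 finds at 90% C.L. [15]

- ${\rm BR}(K^+\to\pi^+X)<(3\text{–}6)\times10^{-11}$ for $m_X<110$ MeV;
- ${\rm BR}(K^+\to\pi^+X)<1\times10^{-11}$ for $m_X=160$–260 MeV.

Later data improve these limits by up to a factor of three [16]. They apply without loss for lifetimes above about 10 ns, which Eq. (15) gives in both windows for $v_R\ge5$ TeV.

The weakest of these limits implies $|\Theta_S^{ds}|<2.4\times10^{-4}$, and hence

$$
\left|\theta_1+\rho\,k(\xi)\,\frac{v_{\rm EW}}{v_R}\right|<9\times10^{-4}.\tag{22}
$$

In the small-mixing regime of Ref. [3], $|\theta_1|\le10^{-4}$, we conclude that

$$
v_R\gtrsim170\,\rho\,|k(\xi)|\ {\rm TeV}\simeq
\begin{cases}2\times10^7\ {\rm GeV},&\xi=m_b/m_t,\\ 30\ {\rm TeV},&\xi=0 .\end{cases}\tag{23}
$$

The limit disappears in a narrow range around $\xi=m_s/16m_t\simeq2\times10^{-5}$, where $k$ vanishes. It can also be evaded by combining phases in $V_R$ with a tuned complex $\theta_2$. Neither escape is available in $B$ decays.

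### 4.2 $B$ meson decay

Up to 2% corrections from $V_{us}^*V_{ub}$, the 2–3 block of $V_L$ can be chosen real, with $V_{cs}V_{cb}=-V_{ts}V_{tb}\equiv-\lambda$. For either discrete symmetry, $V_{R,kj}=e^{i\varphi_k}V_{L,kj}e^{i\varphi_j}$ on this block. Define

$$
\omega=e^{i(\varphi_b-\varphi_s)},\qquad z=(t_te^{i\varphi_t}-t_ce^{i\varphi_c})\,e^{i\varphi_b}.
$$

Equation (11) becomes

$$
C_{sb}=\lambda\,(z+c_Lm_b+c_R\,\omega m_s),\qquad
\omega\,C_{bs}=\lambda\,(z+c_L\,\omega m_s+c_Rm_b).\tag{24}
$$

All dependence on $\theta_2$ is in $z$, which enters the two chiralities equally. Subtracting and using Eq. (13), we obtain the sum rule

$$
C_{sb}-\omega\,C_{bs}=\tfrac32\,a_t\,\lambda\,(\rho-x_1)\,(m_b-\omega m_s).\tag{25}
$$

Since $|\omega|=1$,

$$
|C_{sb}+C_{bs}^*|^2+|C_{sb}-C_{bs}^*|^2=2\left(|C_{sb}|^2+|C_{bs}|^2\right)\ge|C_{sb}-\omega C_{bs}|^2 .
$$

Together with Eqs. (17), (18) and (25), this gives our main result:

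$$
\boxed{\ \frac{{\rm BR}(B^+\to K^+H_3)}{b_K}+\frac{{\rm BR}(B^0\to K^{*0}H_3)}{b_{K^*}}\ \ge\ \left(\theta_1-\rho\,\frac{v_{\rm EW}}{v_R}\right)^2\ }\tag{26}
$$

It holds for any complex $\theta_2$ and any phases $\varphi$. It is independent of $\xi$, $g_R$ and the RHN spectrum, and it depends on the heavy doublet mass only through $y_t(M)$.

The bound is sharp. For $V_R=V_L$ and real $\theta_2$, the $K^*$ term alone equals the right-hand side, and $\theta_2$ can be chosen to cancel the $K$ term. In that case the $K^*$ rate is a prediction: it is the Higgs-portal rate with $\theta_1$ replaced by $\theta_1-\rho\,v_{\rm EW}/v_R$.

By Eq. (16), a GeV-scale scalar that decays mainly to photons has $|\theta_1|$ well below $\rho\,v_{\rm EW}/v_R$. Neglecting $\theta_1$ and taking $\rho=0.57$,

$$
{\rm BR}(B\to KH_3)+{\rm BR}(B\to K^*H_3)\ \ge\ 3.9\times10^{-4}\,\min(b_K,b_{K^*})\left(\frac{5\ {\rm TeV}}{v_R}\right)^2.\tag{27}
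$$

The largest $\theta_1$ allowed by Eq. (16) lowers this by at most 10% at 1 GeV and 40% at 4 GeV.

**Table 1.** Rate coefficients, the minimum branching ratio of Eq. (27), and the proper decay length. The last two are for $v_R=5$ TeV. The final column is the estimate of Section 4.4, restricted to $v_R\ge5$ TeV.

| $m_{H_3}$ [GeV] | $b_K$ | $b_{K^*}$ | Minimum BR | $c\tau$ [cm] | CHARM range of $v_R$ [TeV] |
|---|---|---|---|---|---|
| 0.3 | 0.38 | 0.39 | $1.5\times10^{-4}$ | 190 | 5–35 |
| 0.5 | 0.38 | 0.39 | $1.5\times10^{-4}$ | 41 | 5–60 |
| 1.0 | 0.38 | 0.37 | $1.5\times10^{-4}$ | 5.2 | 22–115 |
| 1.5 | 0.39 | 0.35 | $1.4\times10^{-4}$ | 1.5 | 65–150 |
| 2.0 | 0.40 | 0.32 | $1.2\times10^{-4}$ | 0.65 | none |
| 3.0 | 0.44 | 0.21 | $8.5\times10^{-5}$ | 0.19 | none |
| 4.0 | 0.46 | 0.06 | $2.4\times10^{-5}$ | 0.08 | none |

Belle has searched for diphoton peaks in both $B\to K\gamma\gamma$ and $B\to K^*\gamma\gamma$ [17]. It found none between 0.16 and 4.2 GeV, with the $\eta$ and $\eta'$ windows excluded from the scan. As a control, the same analysis measured $B^0\to K^{*0}\eta(\to\gamma\gamma)$ at $(6.8\pm1.3)\times10^{-6}$.

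For comparison, we keep only $H_3$ decays within 1 cm of the production point and assign each $H_3$ the largest boost possible at Belle. At $v_R=5$ TeV, Eq. (27) then leaves $(0.7,\ 7,\ 8,\ 2)\times10^{-5}$ for $m_{H_3}=1,\ 2,\ 3,\ 4$ GeV. These signals are one to twelve times the measured control rate. A confidence limit on $v_R$ would need the mode-by-mode efficiencies as functions of lifetime, and we do not derive one.

### 4.3 A limit independent of both mixing angles

The kaon and $B$ amplitudes vanish at different values of $\theta_1$, so together they eliminate this angle too. Take $V_R=V_L$, $m_{H_3}<110$ MeV and $v_R\ge5$ TeV. Let $\theta_1$ take any value allowed by Higgs data, $|\theta_1|<0.22$, and let $\theta_2$ take any value allowed by meson oscillations [3].

The BaBar $B\to K^{(*)}\nu\bar\nu$ search has been recast for a light invisible particle [18]. We use the conservative, rounded limits $2\times10^{-5}$ for $K$ and $10^{-4}$ for $K^*$.

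At these masses $|F|\lesssim3$. Equation (14) then gives a decay length above 4 m in the $B$ rest frame, even at $|\theta_1|=0.22$. The escape probability is therefore of order one, which already forces $|\theta_1|\lesssim0.05$. In that range the escape probability is close to unity, and Eq. (26) yields

$$
\left|\theta_1-\rho\,\frac{v_{\rm EW}}{v_R}\right|<0.018 .\tag{28}
$$

This implies $|\theta_1|\lesssim0.04$ and a lifetime above 10 ns, so Eq. (22) applies as well. The triangle inequality applied to Eqs. (22) and (28) gives $\rho\,|1+k|\,v_{\rm EW}/v_R<0.019$. Equivalently,

$$
v_R\gtrsim12\ {\rm TeV}\times\frac{\rho}{c_{2\beta}^2}\left|1-2s_{2\beta}\frac{m_t}{m_s}\right| .\tag{29}
$$

For $\xi=m_b/m_t$ this is $v_R\gtrsim1\times10^6$ GeV, whatever the values of $\theta_1$ and $\theta_2$.

### 4.4 Beam-dump experiments

Equation (27) also guarantees a minimum flux of $H_3$ at proton beam dumps. The numbers in this subsection are analytic estimates with a single representative momentum, of the kind used in Ref. [3]. They assume ${\rm BR}(H_3\to\gamma\gamma)\simeq1$.

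CHARM [19] used $2.4\times10^{18}$ protons at 400 GeV and saw no diphoton events. Its decay volume had a $3\times3$ m$^2$ cross section and lay 480–515 m from the target, at an angle $\vartheta\simeq10$ mrad. A $b\bar b$ fraction of $1.6\times10^{-7}$ [20] gives about $6\times10^{11}$ non-strange $B$ mesons.

We take these mesons at rest in the proton–nucleon center-of-mass frame, which has $\gamma=14.6$. The accepted fraction of $H_3$ is then

$$
\frac{\Delta\Omega}{4\pi}\left(\frac{2\gamma}{1+\gamma^2\vartheta^2}\right)^2\simeq2\times10^{-3},
$$

and their momentum is about 70 GeV. With a detection efficiency of 0.5,

$$
N\simeq6\times10^8\;{\rm BR}\,\left(e^{-480\,{\rm m}/L}-e^{-515\,{\rm m}/L}\right),\qquad L=\frac{70\ {\rm GeV}}{m_{H_3}}\,c\tau .\tag{30}
$$

Table 1 lists the ranges with $N>2.3$. At their upper ends $N$ scales approximately as $v_R^{-4}$, so a factor of two in the flux moves the endpoint by about 20%. Heavier strange final states would add to the signal.

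For SHiP we use the parameters of Ref. [3]: $7\times10^{13}$ $B$ mesons and a decay volume at 70–125 m. We assume 0.1 for acceptance times efficiency. Three events then correspond to $v_R\sim10^3\ {\rm TeV}\times(m_{H_3}/{\rm GeV})$ for masses up to 3 GeV.

## 5 Displaced vertex searches at colliders

For a GeV-scale $H_3$, $B$ decay data do not drive $\theta_1$ to zero. By Eq. (26) they drive it to $\rho\,v_{\rm EW}/v_R$, which is about 0.02 at $v_R=5$ TeV. At that point Eq. (16) is violated and fermionic decays dominate. For masses of 0.3–4 GeV, diphoton dominance and the absence of a $b\to sH_3$ signal are therefore incompatible.

The LHC reach of Ref. [3], $m_{W_R}\simeq6$ TeV at $g_R=g_L$, corresponds to $v_R\simeq9$ TeV. Throughout that range, a 1 GeV diphoton scalar is produced in $B$ decays with a branching ratio above $4\times10^{-5}$.

Eliminating $v_R$ between Eqs. (15) and (27) gives a relation among observables:

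$$
\left[{\rm BR}(B\to KH_3)+{\rm BR}(B\to K^*H_3)\right]c\tau\ \gtrsim\ 2\times10^{-3}\ {\rm cm}\times\min(b_K,b_{K^*})\left(\frac{\rm GeV}{m_{H_3}}\right)^3.\tag{31}
$$

It tests whether a displaced resonance with ${\rm BR}(\gamma\gamma)\simeq1$ can be the $H_3$ of this model.

## 6 Light neutral scalar in the $U(1)_{B-L}$ model

The $U(1)_{B-L}$ model of Ref. [3] has no heavy doublet. Its one-loop threshold diagrams all have a single Yukawa vertex on the quark line, and there is no second matrix $Y_d'$. The argument of Section 3.2 then gives $dY_d/d\ln\sigma\propto Y_d$.

At this order, flavor violation in that model does vanish with the Higgs mixing angle. The offset in Eq. (26) is thus a signature of the bidoublet.

## 7 Conclusion

We have derived the one-loop flavor-changing couplings of the light LR scalar to down-type quarks at order $1/v_R$, Eq. (11). They survive at zero mixing and give the sharp lower bound (26) on $B\to K^{(*)}H_3$. Rare meson decays therefore constrain the seesaw scale itself, with no need for RHN flavor mixing.

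For $V_R=V_L$ and $\xi=m_b/m_t$, we find $v_R\gtrsim2\times10^7$ GeV in the NA62 mass windows when $|\theta_1|\le10^{-4}$. Below 110 MeV, $v_R\gtrsim10^6$ GeV holds for all allowed mixing angles. Near 1 GeV, our estimates indicate that CHARM already probes $v_R\sim100$ TeV and that SHiP could reach the PeV scale.

These results have limits. The supernova bounds of Ref. [6] reach higher scales for light, unmixed scalars. The kaon limits depend on $\xi$ and on $V_R=V_L$. The Belle and beam-dump comparisons need detector-level analyses to become confidence limits. Scalars too heavy to appear in $B$ decays are unaffected.

## Appendix A: Loop integrals

We use dimensional regularization with $\overline{\rm MS}$ subtraction. A massless fermion coupled with strength $y$ to a complex scalar of mass $M$ has

$$
i\,\delta Z\,\gamma\cdot p=|y|^2\!\int\!\frac{d^dk}{(2\pi)^d}\frac{\gamma\cdot k}{k^2[(k-p)^2-M^2]}
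=\frac{i|y|^2\,\gamma\cdot p}{16\pi^2}\int_0^1\!dx\,x\ln\frac{\mu^2}{xM^2}
$$

at first order in $p$. Hence $\delta Z=|y|^2(\ell+\frac12)/32\pi^2$. For $Q_L$, the internal fermion is $u_R$ or $d_R$. For $d_R$, both components of $Q_L$ contribute, which doubles the coefficient. This gives $Z_Q$ and $Z_d$ in Eq. (6).

The vertex correction is the chain

$$
(\bar Q_aY_u'\tilde H'_au_R)\,(\bar u_RY_u^\dagger\tilde H_b^*Q_b)\,(\bar Q_cY_d'H'_cd_R),\qquad \tilde H_a=\epsilon_{ab}H_b^* .
$$

Contracting the quarks and $H'$ gives the group factor $\epsilon_{ab}\epsilon_{be}H_e=-H_a$. Therefore

$$
-i\,\delta\Gamma_d=-Y_u'Y_u^\dagger Y_d'\int\!\frac{d^dk}{(2\pi)^d}\frac1{k^2(k^2-M^2)}=-\frac{i\,(\ell+1)}{16\pi^2}\,Y_u'Y_u^\dagger Y_d' .
$$

The analogous chain with an internal $d_R$ needs a $\langle H'H'\rangle$ propagator, which hypercharge conservation forbids.

## Appendix B: Meson decay widths

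For a given pair of flavors, Eq. (10) reads

$$
\mathcal L=-\frac{H_3}{2\sqrt2\,v_R}\,\bar d_i\left[(C_{ij}+C_{ji}^*)+(C_{ij}-C_{ji}^*)\gamma_5\right]d_j+{\rm H.c.}
$$

Let $p$ be the final-state momentum in the rest frame of the parent meson $P$, and let $p_0=(m_P^2-m_{P'}^2)/2m_P$. The matrix elements for a pseudoscalar $P'$ and a longitudinal vector $V$ are

$$
|\langle P'|\bar d_id_j|P\rangle|=\frac{2m_Pp_0f_0}{m_j},\qquad |\langle V|\bar d_i\gamma_5d_j|P\rangle|=\frac{2m_P\,p\,A_0}{m_j}.
$$

With $\Gamma=|\mathcal A|^2p/8\pi m_P^2$, we find

$$
\Gamma(P\to P'H_3)=\mathcal N\,p\,p_0^2f_0^2\,|\Theta_S|^2,\qquad
\Gamma(P\to VH_3)=\mathcal N\,p^3A_0^2\,|\Theta_P|^2,\qquad
\mathcal N=\frac{9a_t^2\,|V_{ti}^*V_{tj}|^2}{64\pi v_{\rm EW}^2}.
$$

For $B$ decays we use $|V_{ts}^*V_{tb}|=0.041$, $\tau_{B^+}=1.638$ ps and $\tau_{B^0}=1.517$ ps. The form factors are single poles normalized to light-cone sum rules [21]:

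$$
f_0=\frac{0.33}{1-m_{H_3}^2/37.46\ {\rm GeV}^2},\qquad A_0=\frac{0.36}{1-m_{H_3}^2/m_{B_s}^2}.
$$

Their normalizations are uncertain by 10–15%. For kaons, $f_0=0.97$ gives $b_\pi=1.2\times10^{-3}\,p/p_0$.

## Appendix C: Running below the heavy doublet mass

Neglect $y_b^2$ and $y_c^2$, and let $P_t$ project onto the left-handed top direction. The SM evolution of $Y_d$ then integrates to

$$
Y_d(m_t)=\eta\,[1+(r-1)P_t]\,Y_d(M),\qquad \ln r=\frac32\int_{m_t}^M\frac{y_t^2}{16\pi^2}\,d\ln\mu .
$$

The universal factor $\eta$ contains the QCD logarithms. It multiplies $C_{ij}$ and $m_j$ alike, so it cancels in Eq. (17). This is why $y_t^2$ is evaluated at $M$ in the heavy-doublet terms and at $m_t$ in the SM penguin.

Two effects remain.

First, $r\simeq1.04$ for $M=10^5$ GeV and $r\simeq1.07$ for $M=10^8$ GeV. The CKM elements and the entries of $C$ are rescaled by real powers of $r$. These factors multiply each complete entry at the matching scale, so they cannot make the two entries in Eq. (24) vanish together at small $x_1$.

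Second, $r$ depends on $\sigma$ through $y_t$, which shifts $c_L$ by about $2\ln r\,(d\ln y_t/d\ln\sigma)$. At small $\xi$, the difference of the LR and SM beta functions gives

$$
16\pi^2\,\frac{d\ln y_t}{d\ln\sigma}=\frac12y_t^2-\frac94g_R^2-\frac16g_{BL}^2+\frac{17}{12}g'^2\simeq-0.45
$$

for $g_R=g_L$. At $M=10^5$ GeV, this is a 5% correction to Eq. (13).
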